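# A short proof that Thompson's group F is not minimally almost convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Thompson's group $F$ is not minimally almost convex with respect to any finite generating subset of $\{x_0,x_1,x_2,\dots\}$. This contains the nonconvexity theorems for $F$ of Belk–Bux and of Horak–Stein–Taback. The proof uses only exponent sums and the action of $F$ on the real line. It needs no tree or forest diagrams, normal forms or word-length formulas. The same proof works for the groups $F(p)$.

## 1. Introduction

Let $G$ be a group with a finite generating set $X$. Write $|g|$ for word length, $d(g,h)=|g^{-1}h|$ for distance in the Cayley graph, and $B(r)$ for the closed ball of radius $r$ about the identity. Any two elements of $B(r)$ are joined inside $B(r)$ by a path of length at most $2r$ through the identity.

The pair $(G,X)$ is *almost convex* [Ca] if any two elements of $B(r)$ at distance at most $2$ are joined inside $B(r)$ by a path whose length is bounded independently of $r$. It is *minimally almost convex* if, for all sufficiently large $r$, any two such elements are joined inside $B(r)$ by a path of length at most $2r-1$. Almost convexity implies minimal almost convexity.

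Thompson's group is
$$F=\langle x_0,x_1,x_2,\dots\mid x_jx_i=x_ix_{j+1}\ \text{ for } i<j\rangle .$$

**Theorem.** *Let $X$ be a finite subset of $\{x_0,x_1,\dots\}$ that generates $F$. For every $k\ge2$ there are $g,h\in B(2k)$ with $d(g,h)=2$ such that every path from $h$ to $g$ inside $B(2k)$ has length at least $4k$. Hence $(F,X)$ is neither minimally almost convex nor almost convex.*

### Previous results

- Cleary and Taback [CT] proved that $F$ is not almost convex for $X=\{x_0,x_1\}$, using Fordham's length formula.
- Belk and Bux [BBu] proved that $F$ is not minimally almost convex for this set, using the forest diagrams and length formula of Belk and Brown [BBr].
- Wladis [W] extended the Belk–Bux theorem to the groups $F(p)$ with their standard finite generating sets, using tree pair diagrams and Fordham's metric.
- Horak, Stein and Taback [HST1] found a length formula for $X=\{x_0,\dots,x_n\}$ and deduced that these sets are not almost convex.
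- In [HST2], the same authors proved the strongest previous results for $F$ that I know of. Minimal almost convexity fails for every $X$ as in the Theorem that contains $x_1$, and almost convexity fails for every $X$ as in the Theorem.

The proof in [HST2] uses the formula of [HST1] and an analysis of caret cancellation in tree pair diagrams. It relies on [BBu] for $X=\{x_0,x_1\}$, and on a separate theorem about coarse isometries when $x_1\notin X$.

### What is new

The main contribution is the proof. It starts from the presentation, treats all $X$ at once, and quotes no other result. It has two short steps: every path from $h$ to $g$ visits an element of exponent sum $-1$, and every such element of $B(2k)$ is far from $h$.

The statement is also slightly stronger than that of [HST2], since minimal almost convexity fails even when $x_1\notin X$. That strengthening could alternatively be deduced from [HST2] by conjugating $X$ by a power of $x_0$. Section 4 reproves Wladis's theorem and extends it to all finite generating subsets of the standard infinite generating set of $F(p)$.

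Some ingredients are borrowed. The action on the line is the standard one underlying [BBr]. The elements $g,h$ are variants of those in [BBu] and [HST2]. Those papers also use the plan of finding a distant vertex on the path and finishing with the triangle inequality. Elvey Price [EP] combines this plan with exponent sums for a generating set of a product of two free groups.

## 2. The action on the line

Let the generators act on $\mathbb R$ on the right, so that words are applied from left to right, by the increasing homeomorphisms
$$t\cdot x_0=t+1,\qquad
t\cdot x_i=\begin{cases}t,& t\le i,\\ i+2(t-i),& i\le t\le i+1,\\ t+1,& t\ge i+1\end{cases}\qquad(i\ge1).$$
For $i<j$, both $x_jx_i$ and $x_ix_{j+1}$ send $t$ to $t\cdot x_i$ if $t\le j$, and to $(t\cdot x_j)+1$ if $t\ge j$. So this defines an action of $F$. We do not need to know that it is faithful.

The relations also show that there is a homomorphism $\varepsilon\colon F\to\mathbb Z$ with $\varepsilon(x_i)=1$ for all $i$. We call $\varepsilon(f)$ the *height* of $f$. The letters $x_i$ are called *positive* and the letters $x_i^{-1}$ *negative*.

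## 3. Proof of the Theorem

The set $X$ contains $x_0$, because all other $x_i$ fix the point $0$. It also contains another generator, because $x_1$ does not act as a translation. Let $m$ and $n$ be the smallest and largest positive indices occurring in $X$; possibly $m=n$. Put
$$h=x_0\,x_m^{k-1}\,x_0^{-k},\qquad g=h\,x_n^{-1}x_0 .$$
Both elements have height $0$. They are distinct, because
$$(n+1)\cdot x_n^{-1}x_0=n+\tfrac32. \tag{1}$$
Adjacent vertices have different heights, so $d(g,h)=2$.

The relations give
$$x_n\,x_0x_m^{k-1}=x_0x_m^{k-1}\,x_{n+k}\qquad\text{and}\qquad x_n\,x_0^{k}=x_0^{k}\,x_{n+k}.$$
Thus $x_n$ commutes with $h$, and $g=x_n^{-1}x_0\,x_m^{k-1}x_0^{-(k-1)}$. We now have words of length $2k$ for both $g$ and $h$, so they lie in $B(2k)$.

**Lemma 1.** *Every path from $h$ to $g$ has a vertex of height $-1$.*

*Proof.* Let the path spell the word $s_1\cdots s_L$, which represents $x_n^{-1}x_0$. Its vertices have heights $e_j=\varepsilon(s_1\cdots s_j)$, where $e_0=e_L=0$ and consecutive heights differ by $1$. Suppose that no $e_j$ equals $-1$. Then all $e_j\ge0$.

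For every $e\ge0$, each generator in $X$ sends $n+1+e$ to $n+2+e$, and its inverse sends that point back. By induction on $j$,
$$(n+1)\cdot s_1\cdots s_j=n+1+e_j .$$
For $j=L$ this contradicts (1). ∎

**Lemma 2.** *If $f\in B(2k)$ has height $-1$, then $d(h,f)\ge2k+1$.*

*Proof.* On $(-\infty,m]$, the letters $x_0^{\pm1}$ translate by $\pm1$, and all other letters of $X^{\pm1}$ act trivially. This gives:

> $(*)$ A word over $X^{\pm1}$ with at most $j$ occurrences of the positive letter $x_0$ acts as a translation on $(-\infty,m-j]$.

Indeed, a point of that ray never leaves $(-\infty,m]$ while the word is applied.

Suppose that $d(h,f)\le2k$. Then $f$ and $w=h^{-1}f$ both have height $-1$ and length at most $2k$. Choose shortest words for them. Each has one more negative letter than positive letters, so **each has at most $k-1$ positive letters**.

The element $h=x_0\,x_m^{k-1}x_0^{-k}$ maps the interval $I=[m-1,\;m-1+2^{1-k}]$ affinely, with slope $2^{k-1}$:
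$$I\ \xrightarrow{\ x_0\ }\ [m,\,m+2^{1-k}]\ \xrightarrow{\ x_m^{k-1}\ }\ [m,\,m+1]\ \xrightarrow{\ x_0^{-k}\ }\ [m-k,\,m-k+1].$$
By $(*)$ with $j=k-1$, the element $w$ acts as a translation on the last interval. So $f=hw$ has slope $2^{k-1}$ on $I$.

The positive letters other than $x_0$ have slopes at most $2$, and all remaining letters have slopes at most $1$. By the chain rule, the word for $f$ contains at least $k-1$ positive letters other than $x_0$. It also contains the positive letter $x_0$: otherwise $(*)$ with $j=0$ would make $f$ a translation on $I$, whereas $2^{k-1}>1$. So it has at least $k$ positive letters, a contradiction. ∎

Now take any path from $h$ to $g$ inside $B(2k)$. By the two lemmas, it has a vertex $f$ with $d(h,f)\ge2k+1$. Then $d(f,g)\ge d(h,f)-2\ge2k-1$, so the path has length at least
$$(2k+1)+(2k-1)=4k .$$
This proves the Theorem. ∎

Applying this bound to a path through the identity gives $|g|=|h|=2k$. So the Theorem also holds when the convexity conditions are stated for pairs of points on a sphere.

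## 4. The groups F(p)

For $p\ge2$, put $q=p-1$. The generalized Thompson group [Br] is
$$F(p)=\langle x_0,x_1,\dots\mid x_jx_i=x_ix_{j+q}\ \text{ for } i<j\rangle ,$$
so that $F(2)=F$. Wladis [W] treated the generating set $\{x_0,\dots,x_{p-1}\}$.

**Proposition.** *The Theorem holds with $F(p)$ in place of $F$.*

*Proof.* Let $x_0$ act by $t\mapsto t+q$. For $i\ge1$, let $x_i$ fix $(-\infty,i]$, have slope $p$ on $[i,i+1]$, and translate $[i+1,\infty)$ by $q$. For $i<j$, both $x_jx_i$ and $x_ix_{j+q}$ send $t$ to $t\cdot x_i$ if $t\le j$, and to $(t\cdot x_j)+q$ if $t\ge j$. So this is an action.

Define $\varepsilon,m,n,h,g$ as before. Section 3 then applies with these changes.

- The right side of (1) becomes $n+\frac1p+q$, which is again different from $n+1$.
- In the proof that $x_n$ commutes with $h$, the generator $x_{n+k}$ becomes $x_{n+kq}$.
- In Lemma 1, the induction gives $(n+1)\cdot s_1\cdots s_j=n+1+qe_j$.
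- In $(*)$, the ray becomes $(-\infty,m-jq]$.
- In Lemma 2, take $I=[m-q,\;m-q+p^{1-k}]\subset(-\infty,m]$. Then $h$ maps $I$ with slope $p^{k-1}$ onto $[m-kq,\;m-kq+1]$, which lies in $(-\infty,m-(k-1)q]$. The positive letters other than $x_0$ have slopes at most $p$, so the count of letters is unchanged. ∎
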